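\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathcal H}

\begin{document}
\title[Steklov eigenvalues and the diameter]{Sharp upper bounds for Steklov eigenvalues under a diameter constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best upper bound for the Steklov eigenvalue $\sigma_k$ of a Lipschitz domain of $\R^d$ in terms of its diameter $D$ and its volume, for all $k\ge1$ and $d\ge2$. For $d\ge3$ we do the same with the perimeter $P$ in place of the volume. No convexity is assumed. Two special cases are $\sigma_k<6k^2|\Om|/D^3$ in the plane and $\sigma_k<\pi k^2P/D^3$ in space. We also prove that the supremum of $D\sigma_k$ grows linearly in $k$, and that for fixed $k$ it is asymptotic to $2k\sqrt d$ as $d\to\infty$.
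\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper, a domain is a bounded connected open set $\Om\subset\R^d$, $d\geq 2$, with Lipschitz boundary. Its Steklov eigenvalues are the numbers $\sigma$ for which the problem
\begin{equation*}
\begin{cases}
\Delta u=0&\text{in }\Om,\\
\partial_\nu u=\sigma u&\text{on }\partial\Om
\end{cases}
\end{equation*}
has a nonzero solution, $\nu$ being the exterior unit normal. Repeated according to multiplicity, they form a sequence $0=\sigma_0(\Om)<\sigma_1(\Om)\le\sigma_2(\Om)\le\dots$, and
\begin{equation}\label{e:minmax}
\sigma_k(\Om)=\min_{\substack{E\subset H^1(\Om)\\ \dim E=k+1}}\ \max_{0\ne u\in E}\frac{\int_\Om|\nabla u|^2}{\int_{\partial\Om}u^2}.
\end{equation}
We write $|\Om|$, $P(\Om)$ and $D(\Om)$ for the volume, the perimeter and the Euclidean diameter, and $\omega_j$ for the volume of the unit ball of $\R^j$. The letter $m$ always stands for $d-1$.

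A long domain has small Steklov eigenvalues, and two estimates are known in this direction. Bogosel, Bucur and Giacomini \cite{BBG} proved that
\begin{equation}\label{e:BBG}
\sigma_k(\Om)\le C_d\,\frac{k^{1+2/d}}{D(\Om)}.
\end{equation}
For \emph{convex} domains, Al Sayed, Bogosel, Henrot and Nacry \cite{ABHN} obtained
\begin{equation}\label{e:ABHN}
\sigma_k(\Om)\le C_{d,k}\,\frac{|\Om|^{1/(d-1)}}{D(\Om)^{2+1/(d-1)}}.
\end{equation}
Both inequalities are used to prove that optimal shapes exist; see the survey \cite{CGGS} for their place among the upper bounds on $\sigma_k$. They leave three questions open. What is the best constant in \eqref{e:ABHN}? Is convexity needed there? What is the correct power of $k$ in \eqref{e:BBG}? For Neumann eigenvalues, the sharp diameter bounds on convex domains are due to Kr\"oger \cite{Kroger}, see also \cite{HM24}, and no such bound holds for general domains.

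We show that \eqref{e:ABHN} holds for every domain, and we compute the best constant in this class for all $k$ and $d$. To state the results, set
\[
J_m=\int_0^{1/2}s^{\frac1{2m}-1}(m-1+2s)\sqrt{\frac{m-1+s}{1-2s}}\,ds
\]
and, with $\mathrm B$ the Euler beta function,
\begin{equation}\label{e:constants}
\alpha_d=\frac{(2m+1)^{2+1/m}J_m^2}{m^4(2m-1)^2\,\omega_m^{1/m}},\qquad
\beta_d=\frac{\mathrm B\big(\frac1{2d-4},\frac12\big)^2}{(d-2)\,\omega_{d-1}^{1/(d-2)}}\quad(d\ge3).
\end{equation}
In particular $\alpha_2=6$ and $\beta_3=\pi$. We prove the following statements, in which $k\ge1$.
\begin{itemize}
\item (Theorem \ref{t:volume}) Every domain satisfies
\[
\sigma_k(\Om)<\alpha_d\,k^2\,\frac{|\Om|^{1/(d-1)}}{D(\Om)^{2+1/(d-1)}},
\]
and the constant is optimal for each $k$ and $d$.
\item (Theorem \ref{t:perimeter}) If $d\ge3$, every domain satisfies
\[
\sigma_k(\Om)<\beta_d\,k^2\,\frac{P(\Om)^{1/(d-2)}}{D(\Om)^{2+1/(d-2)}},
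\]
and the constant is optimal for each $k$ and $d$.
\item (Theorem \ref{t:convex}) Among convex domains, the best constant in \eqref{e:ABHN} is
\[
\frac{\pi^2k^2}{m\,\omega_m^{1/m}}+O(k\log k)\qquad\text{as }k\to\infty.
\]
It equals $6$ when $d=2$ and $k=1$.
\item (Theorem \ref{t:linear}) The factor $k^{1+2/d}$ in \eqref{e:BBG} can be replaced by $k$, and by no smaller power of $k$.
\item (Theorem \ref{t:highdim}) For fixed $k$,
\[
\sup\{D(\Om)\sigma_k(\Om):\Om\subset\R^d\text{ a domain}\}=(2+o(1))\,k\sqrt d\qquad\text{as }d\to\infty.
\]
\end{itemize}
Apart from the case just mentioned, we do not find the exact constants in the convex class. Nor do we find the exact supremum of $D\sigma_k$ in a fixed dimension.

The first two bounds are approached by domains collapsing to a segment, and their constants come from an extremal Sturm--Liouville problem, which we solve in Section \ref{s:onedim}. In the plane, the limit problem for thin domains was identified by Henrot and Michetti \cite{HM22} and studied further in \cite{AAC}. It is the equation of shallow water sloshing, for which the extremal role of the parabola goes back to Troesch \cite{Troesch}. In higher dimension the unknown profile appears in both coefficients of the equation, and the optimal one is a string of $k$ beads with cusps at their ends. Section \ref{s:sharp} transfers the one-dimensional result to domains. Section \ref{s:diameter} treats the case where only the diameter is prescribed. There the asymptotically optimal domains are chains of balls joined by long horns.

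\section{The one-dimensional problem}\label{s:onedim}
In this section $m\ge1$ is an integer and $q\in\{m-1,m\}$, with $q\ge1$. The value $q=m$ will correspond to the volume, and $q=m-1$ to the perimeter.

\begin{definition}[Sturm--Liouville eigenvalues]
A \emph{profile} is a measurable function $r$ on a bounded interval, say $(0,L)$, which lies between two positive constants. We denote by $0=\kappa_0(r)<\kappa_1(r)<\dots$ the eigenvalues of
\begin{equation}\label{e:SL}
\begin{cases}
-(r^mf')'=\kappa\,r^{m-1}f\quad\text{in }(0,L),\\
(r^mf')(0)=(r^mf')(L)=0.
\end{cases}
\end{equation}
They are the min--max values of $\int r^mf'^2/\int r^{m-1}f^2$ on $H^1(0,L)$.
\end{definition}

The Pr\"ufer angle $\theta$, defined by $\tan\theta=-r^mf'/f$, solves
\begin{equation}\label{e:prufer}
\theta'=\kappa\,r^{m-1}\cos^2\theta+r^{-m}\sin^2\theta,\qquad\theta(0)=0.
\end{equation}
By Sturm's oscillation theorem (see \cite[Chapter 4]{Zettl}), a number $\kappa>0$ equals $\kappa_k(r)$ if and only if $\theta(L)=k\pi$. We shall optimize $r$ separately for each value of the angle. The use of this angle in extremal eigenvalue problems is classical; see for instance \cite{Essen}. For $r,\xi>0$ let
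\[
F(r,\xi)=\frac{1-r^q}{r^{m-1}+\xi^2r^{-m}},\qquad M(\xi)=\sup_{r>0}F(r,\xi),
\]
and define
\[
I=\int_0^\infty M(\xi)\,d\xi,\qquad K_{m,q}=\frac{(2q+1)^{2+1/q}}{q^2}\,I^2.
\]

\begin{lemma}\label{l:constants}
For each $\xi>0$, the supremum $M(\xi)$ is attained at a single point $\rho(\xi)\in(0,1)$, which depends smoothly on $\xi$. Moreover
\begin{equation}\label{e:K}
K_{m,m}=m\,\omega_m^{1/m}\alpha_d,\qquad K_{m,m-1}=m\,(m\omega_m)^{1/(m-1)}\beta_d .
\end{equation}
\end{lemma}

\begin{proof}
The function $F(r,\xi)=(r^m-r^{m+q})/(r^{2m-1}+\xi^2)$ is positive exactly for $0<r<1$, and it vanishes at both ends of this interval. With $s=r^q$, the equation $\partial_rF=0$ reads
\begin{equation}\label{e:xi}
\xi^2=r^{2m-1}\,\frac{m-1+(q-m+1)s}{m-(m+q)s}.
\end{equation}
The numerator is positive, so $s<s_0:=m/(m+q)$. On $0<r<s_0^{1/q}$ the right-hand side has positive derivative and runs from $0$ to $+\infty$. This proves the first assertion.

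We now use $r=\rho(\xi)$ as the variable. At a critical point, $F$ equals the quotient of the derivatives of its numerator and denominator. Hence
\[
M=\frac{m-(m+q)s}{(2m-1)r^{m-1}},\qquad
-\frac{dM}{dr}=\frac{m(m-1)+(m+q)(q-m+1)s}{(2m-1)r^m}.
\]
The product $\xi M$ is $O(r^{1/2})$ as $r\to0$, and $O((s_0-s)^{1/2})$ as $s\to s_0$. Therefore $I=-\int\xi\,dM$. We insert \eqref{e:xi} and use $r^{-1/2}dr=q^{-1}s^{\frac1{2q}-1}ds$. For $q=m$ this gives
\[
I=\frac{J_m}{(2m-1)\sqrt m},\qquad K_{m,m}=\frac{(2m+1)^{2+1/m}J_m^2}{m^3(2m-1)^2}.
\]
For $q=m-1$ we have $s_0=m/(2q+1)$ and
\[
I=s_0\sqrt{\frac q{2q+1}}\int_0^{s_0}\frac{s^{\frac1{2q}-1}}{\sqrt{s_0-s}}\,ds
=\sqrt{\frac q{2q+1}}\;s_0^{\frac12+\frac1{2q}}\;\mathrm B\Big(\frac1{2q},\frac12\Big),
\]
so that $K_{m,m-1}=q^{-1}m^{1+1/q}\,\mathrm B(\frac1{2q},\frac12)^2$. Comparing with \eqref{e:constants}, we get \eqref{e:K}.
\end{proof}

The next lemma solves the extremal problem for every index.

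\begin{lemma}\label{l:onedim}
Every profile $r$ on an interval of length $L$ satisfies, for $k\ge1$,
\begin{equation}\label{e:onedim}
\kappa_k(r)\le K_{m,q}\,k^2\,L^{-2-1/q}\Big(\int r^q\Big)^{1/q}.
\end{equation}
For each $k$ the constant is optimal, even among Lipschitz profiles.
\end{lemma}

\begin{proof}
We use twice the elementary identity
\begin{equation}\label{e:young}
\max_{t>0}\,\big(tL-t^{2q+1}W\big)=\frac{2q\,L}{2q+1}\Big(\frac L{(2q+1)W}\Big)^{\frac1{2q}}\qquad(L,W>0).
\end{equation}
Assume first that $\kappa_k(r)=1$. By \eqref{e:prufer}, $\theta$ is a bi-Lipschitz map from $[0,L]$ onto $[0,k\pi]$, and a change of variable gives
\begin{equation}\label{e:identity}
\int_0^L(1-r^q)\,dx=\int_0^{k\pi}F(r,|\tan\theta|)\,\frac{d\theta}{\cos^2\theta}.
\end{equation}
On each of the $2k$ intervals $(j\pi/2,(j+1)\pi/2)$, the variable $\xi=|\tan\theta|$ runs once through $(0,\infty)$. Since $F\le M$, we obtain
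\begin{equation}\label{e:linearized}
L-\int_0^Lr^q\le2kI .
\end{equation}
For a general profile, put $\kappa=\kappa_k(r)$. For every $t>0$, the profile $x\mapsto t^2\kappa^{-1}r(x/t)$ on $(0,tL)$ has $k$-th eigenvalue $1$. By \eqref{e:linearized},
\[
tL-t^{2q+1}\kappa^{-q}\int_0^Lr^q\le2kI.
\]
Maximizing in $t$ by means of \eqref{e:young} and squaring, we get \eqref{e:onedim}.

To prove optimality, fix $N>1$. Let $\rho_N$ be the continuous function which equals $\rho$ on $[1/N,N]$ and is constant on $[0,1/N]$ and on $[N,+\infty]$. Then $g(\theta)=\rho_N(|\tan\theta|)$ is Lipschitz and periodic, with values in a compact subset of $(0,1)$. Solve
\[
\theta'=g(\theta)^{m-1}\cos^2\theta+g(\theta)^{-m}\sin^2\theta,\qquad\theta(0)=0,
\]
define $L$ by $\theta(L)=k\pi$, and set $r=g\circ\theta$. This is a Lipschitz profile, and $\kappa_k(r)=1$ by \eqref{e:prufer}. Since $r<1$, the integrand in \eqref{e:identity} is nonnegative. Therefore
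\[
L-W\ge2kI_N,\qquad\text{where }W=\int_0^Lr^q,\quad I_N=\int_{1/N}^NM(\xi)\,d\xi.
\]
The left-hand side is at most the maximum in \eqref{e:young}. It follows that
\[
\kappa_k(r)\,L^{2+1/q}W^{-1/q}\ge\frac{(2q+1)^{2+1/q}}{q^2}\,I_N^2\,k^2,
\]
and the right-hand side tends to $K_{m,q}k^2$ as $N\to\infty$.
\end{proof}

\begin{remark}
Without truncation, the relation $r=\rho(|\tan\theta|)$ produces $k$ identical arches, each vanishing at its two ends. Up to scaling, an arch is $1-x^2$ on $(-1,1)$ when $m=q=1$, and $\cos^2x$ on $(-\pi/2,\pi/2)$ when $m=2$, $q=1$. The corresponding solutions of \eqref{e:SL} are $x$ and $\tan x$, both with $\kappa=2$. This agrees with $K_{1,1}=12$ and $K_{2,1}=4\pi^2$.
\end{remark}

\section{Sharp bounds with the volume or the perimeter}\label{s:sharp}
We write points of $\R^d$ as $z=(x,y)\in\R\times\R^m$. Given a domain $\Om$ of diameter $D$, we take the $x$-axis along a diameter, so that $\Om$ projects onto $(0,D)$. We define its \emph{section radius} $r$ by
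\[
\omega_m\,r(x)^m=\Ha^m(\Om_x),\qquad\Om_x=\{y:(x,y)\in\Om\}.
\]
The function $r$ is bounded, positive and lower semicontinuous on $(0,D)$. Hence its restriction to any interval $J\Subset(0,D)$ is a profile.

The boundary of $\Om_x$ is contained in the section of $\partial\Om$ at height $x$. By the isoperimetric inequality in $\R^m$, its $\Ha^{m-1}$-measure is at least $m\omega_mr(x)^{m-1}$. (For $m=1$, this says that it has at least two points.) The coarea formula on the rectifiable set $\partial\Om$ then gives, for every Borel function $\phi\ge0$,
\begin{equation}\label{e:coarea}
\int_{\partial\Om}\phi(x)\sqrt{1-\nu_1^2}\,d\Ha^m\ge m\omega_m\int_0^D\phi\,r^{m-1}dx.
\end{equation}
In particular
\begin{equation}\label{e:VP}
|\Om|=\omega_m\int_0^Dr^m,\qquad P(\Om)\ge m\omega_m\int_0^Dr^{m-1}.
\end{equation}
We first compare an arbitrary domain with its section radius.

\begin{lemma}\label{l:slices}
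For every domain $\Om$ and every $k\ge1$,
\[
m\,\sigma_k(\Om)<\inf_{J\Subset(0,D)}\kappa_k(r|_J).
\]
\end{lemma}

\begin{proof}
Let $H$ be the closed subspace of $H^1(\Om)$ formed by the functions $u=f(x)$. For such a function, $f\in H^1_{\rm loc}(0,D)$ and $\int_\Om|\nabla u|^2=\omega_m\int r^mf'^2$. Put $b(u)=m\omega_m\int r^{m-1}f^2$. This form is positive definite on $H$. It is compact, by \eqref{e:coarea} and the compactness of the trace. By the Poincar\'e inequality, $\int_\Om|\nabla u|^2+b(u)$ is the square of an equivalent norm on $H$. Consequently
\[
\tau=\min_{\substack{E\subset H\\ \dim E=k+1}}\ \max_{0\ne u\in E}\frac{\int_\Om|\nabla u|^2}{b(u)}
\]
is attained by some space $E$. If we extend a function of $H^1(J)$ continuously by constants on both sides of $J$, the numerator is unchanged and the denominator does not decrease. Thus $m\tau\le\kappa_k(r|_J)$ for every $J$.

It remains to show that $\sigma_k(\Om)<\tau$. Suppose that $\tau\le\sigma_k(\Om)$, and choose $0\ne u\in E$ orthogonal in $L^2(\partial\Om)$ to the Steklov eigenfunctions of index $0,\dots,k-1$. Then
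\[
\sigma_k\int_{\partial\Om}u^2\le\int_\Om|\nabla u|^2\le\tau\,b(u)\le\sigma_k\int_{\partial\Om}u^2\sqrt{1-\nu_1^2}.
\]
All these inequalities must be equalities, and the trace of $u$ is not zero because $b(u)>0$. Hence $u\nu_1=0$ almost everywhere on $\partial\Om$, and $u$ is an eigenfunction for $\sigma_k$. Being harmonic and depending only on $x$, it is affine, and the boundary condition reads $f'\nu_1=\sigma_ku$. Multiplying by $u$, we find $u=0$ on $\partial\Om$, a contradiction.
\end{proof}

Nothing is lost in this comparison when a body of revolution collapses onto its axis. The proof is the rescaling and compactness argument used for thin planar domains in \cite{HM22} and, for Neumann eigenvalues, in \cite[Lemma 2.2]{BHM}.

\begin{lemma}\label{l:collapse}
Let $r$ be a Lipschitz profile on $(0,L)$, and let
\[
\Om_\eps=\{(x,y):0<x<L,\ |y|<\eps r(x)\}.
\]
Then $\liminf_{\eps\to0}\eps^{-1}\sigma_k(\Om_\eps)\ge\kappa_k(r)/m$.
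\end{lemma}

\begin{proof}
Consider a sequence $\eps\to0$ along which $\eps^{-1}\sigma_k(\Om_\eps)$ has a finite limit $\ell$. Let $\Gamma$ be the lateral boundary of $\Om_1$, with the measure $d\gamma=(1+r'^2)^{-1/2}d\Ha^m$. The image of $\gamma$ on the axis is $m\omega_mr^{m-1}dx$. Let $f_0,\dots,f_{k-1}$ be the first $k$ eigenfunctions of \eqref{e:SL}.

In the span of the first $k+1$ Steklov eigenfunctions of $\Om_\eps$, choose $u_\eps$ such that $v_\eps(x,y)=u_\eps(x,\eps y)$ satisfies
\[
\|v_\eps\|_{H^1(\Om_1)}=1,\qquad\int_\Gamma v_\eps f_j\,d\gamma=0\quad(0\le j<k).
\]
In the rescaled variables, the surface measure of $\partial\Om_\eps$ is $\eps^{m-1}(1+\eps^2r'^2)^{1/2}d\gamma$ on $\Gamma$, and $\eps^mdy$ on the two ends. Therefore
\begin{equation}\label{e:rescaled}
\int_{\Om_1}\Big((\partial_xv_\eps)^2+\frac{|\nabla_yv_\eps|^2}{\eps^2}\Big)\le\frac{\sigma_k(\Om_\eps)}\eps\Big(\int_\Gamma v_\eps^2\,d\gamma+O(\eps)\Big).
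\end{equation}
A subsequence converges weakly in $H^1(\Om_1)$, and strongly in $L^2(\Om_1)$ and $L^2(\Gamma)$. By \eqref{e:rescaled}, the limit is a function $f(x)$. It is not zero, since otherwise \eqref{e:rescaled} would force $\|v_\eps\|_{H^1}\to0$. In the limit,
\[
\int_0^Lr^mf'^2\le m\ell\int_0^Lr^{m-1}f^2,\qquad\int_0^Lr^{m-1}ff_j=0\quad(0\le j<k).
\]
Hence $\kappa_k(r)\le m\ell$.
\end{proof}

We can now prove the two sharp inequalities.

\begin{theorem}\label{t:volume}
For all $d\ge2$ and $k\ge1$,
\[
\sup\Big\{\frac{D(\Om)^{2+1/(d-1)}\,\sigma_k(\Om)}{|\Om|^{1/(d-1)}}:\ \Om\subset\R^d\text{ a domain}\Big\}=\alpha_d\,k^2,
\]
and the supremum is not attained.
\end{theorem}

\begin{proof}
Combine Lemma \ref{l:slices} with \eqref{e:onedim}, and let $J$ increase to $(0,D)$. For both values of $q$ this gives
\begin{equation}\label{e:master}
\sigma_k(\Om)<\frac{K_{m,q}}m\,k^2D^{-2-1/q}\Big(\int_0^Dr^q\Big)^{1/q}.
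\end{equation}
With $q=m$, \eqref{e:VP} and \eqref{e:K} show that the quotient in the statement is strictly less than $\alpha_dk^2$.

Conversely, let $r$ be a Lipschitz profile on $(0,L)$. The domains of Lemma \ref{l:collapse} satisfy $D(\Om_\eps)\ge L$ and $|\Om_\eps|=\eps^m\omega_m\int r^m$. So the supremum is at least
\[
\frac{\kappa_k(r)\,L^{2+1/m}}{m\,\big(\omega_m\int r^m\big)^{1/m}}.
\]
By the optimality in Lemma \ref{l:onedim}, this can be made arbitrarily close to $\alpha_dk^2$.
\end{proof}

\begin{theorem}\label{t:perimeter}
For all $d\ge3$ and $k\ge1$,
\[
\sup\Big\{\frac{D(\Om)^{2+1/(d-2)}\,\sigma_k(\Om)}{P(\Om)^{1/(d-2)}}:\ \Om\subset\R^d\text{ a domain}\Big\}=\beta_d\,k^2,
\]
and the supremum is not attained.
\end{theorem}

\begin{proof}
The strict upper bound follows from \eqref{e:master} with $q=m-1$, together with \eqref{e:VP} and \eqref{e:K}. The domains of Lemma \ref{l:collapse} have perimeter $\eps^{m-1}\big(m\omega_m\int r^{m-1}+O(\eps)\big)$. Hence, for every Lipschitz profile, the supremum is at least
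\[
\frac{\kappa_k(r)\,L^{2+1/(m-1)}}{m\,\big(m\omega_m\int r^{m-1}\big)^{1/(m-1)}},
\]
and Lemma \ref{l:onedim} concludes the proof.
\end{proof}

A convex domain cannot imitate a string of beads. In that class the power $k^2$ is still the correct one, but thin cylinders become asymptotically optimal.

\begin{theorem}\label{t:convex}
Let $C^{\rm conv}_{d,k}$ be the best constant in \eqref{e:ABHN} among convex domains. Then
\[
\pi^2k^2\le m\,\omega_m^{1/m}\,C^{\rm conv}_{d,k}\le\big(\pi k+m\log(4k)\big)^2\Big(1-\frac1{2k}\Big)^{-3}.
\]
Moreover $C^{\rm conv}_{2,1}=6$.
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{l:collapse} with $r\equiv1$.

For the upper bound, let $\Om$ be convex with $D=1$. Its section radius is concave, by the Brunn--Minkowski inequality. Take $\delta=1/(4k)$, $J=(\delta,1-\delta)$ and $\kappa=\kappa_k(r|_J)$. On $J$ the function $r$ is Lipschitz and unimodal, and $r\ge\delta\sup r$. Hence $\int_J|r'|/r\le2\log(4k)$. Let $\theta$ be the Pr\"ufer angle on $J$, and define $\vartheta$, in the same quadrant as $\theta$, by $\tan\theta=\sqrt\kappa\,r^{m-1/2}\tan\vartheta$. Then $\vartheta$ goes from $0$ to $k\pi$, and \eqref{e:prufer} becomes
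\[
\vartheta'=\sqrt{\frac\kappa r}-\frac{2m-1}4\,\frac{r'}r\,\sin2\vartheta.
\]
Integration gives $\sqrt\kappa\int_Jr^{-1/2}\le k\pi+m\log(4k)$. By Jensen's inequality,
\[
\Big(\int_Jr^{-1/2}\Big)^2\ge|J|^{2+1/m}\Big(\int_Jr^m\Big)^{-1/m}\ge\Big(1-\frac1{2k}\Big)^3\Big(\frac{\omega_m}{|\Om|}\Big)^{1/m}.
\]
The upper bound now follows from Lemma \ref{l:slices}.

Finally, let $m=1$, and consider the concave profile $r=1-x^2+\eta$ on $(-1,1)$, with $\eta>0$. Comparison with the Legendre equation gives $\kappa_1(r)\ge2$. We apply Lemma \ref{l:collapse} and let $\eta\to0$. This yields $C^{\rm conv}_{2,1}\ge2\cdot2^3/(8/3)=6$, and the opposite inequality is contained in Theorem \ref{t:volume}.
\end{proof}

\section{Analysis of the diameter constraint alone}\label{s:diameter}
We now study the numbers
\[
\Sigma_{d,k}=\sup\{D(\Om)\sigma_k(\Om):\Om\subset\R^d\text{ a domain}\},
\]
beginning with their dependence on $k$. As in \cite{BBG}, we build test functions from a relative isoperimetric inequality and an iteration of De Giorgi type. We centre them at balls which touch $\Om$ from outside, so that the constants do not depend on $k$.

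\begin{lemma}\label{l:local}
There is a constant $\Lambda_d$ with the following property. If $\Om$ is a domain and $\operatorname{dist}(z_0,\Om)=h>0$, then some Lipschitz function $u$, vanishing outside $B(z_0,2h)$ and with nonzero trace on $\partial\Om$, satisfies
\[
\int_\Om|\nabla u|^2\le\frac{\Lambda_d}h\int_{\partial\Om}u^2.
\]
\end{lemma}

\begin{proof}
We may assume that $z_0=0$ and $h=1$. Write $B_t=B(0,t)$ and $V(t)=|\Om\cap B_t|$, so that $V(t)>0$ for $t>1$. For $1\le t\le2$ we have $|B_t\setminus\Om|\ge|B_1|\ge2^{-d}V(t)$. The relative isoperimetric inequality in $B_t$ therefore gives
\[
\Ha^{d-1}(\partial\Om\cap B_t)\ge c\,V(t)^{(d-1)/d},\qquad c=c(d)>0.
\]
For $j\ge0$ let $t_j=\frac32+2^{-j-1}$. Let $u_j$ be the radial function which equals $1$ on $B_{t_{j+1}}$, vanishes outside $B_{t_j}$, and is affine in $|z|$ in between. Its slope is $2^{j+2}$. If every $u_j$ has Rayleigh quotient larger than $\Lambda$, then
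\[
V(t_{j+1})\le\Big(\frac{4^{j+2}\,V(t_j)}{c\Lambda}\Big)^{d/(d-1)}\qquad(j\ge0).
\]
Choose $\Lambda=\Lambda_d$ so large that $(16|B_2|/(c\Lambda))^{d/(d-1)}\le4^{-d}|B_2|$. By induction, $V(t_j)\le4^{-dj}|B_2|$ for every $j$. Hence $V(3/2)=0$, which is false.
\end{proof}

\begin{theorem}\label{t:linear}
For each $d\ge2$ there are constants $c_d,C_d>0$ such that
\[
c_d\,k\le\Sigma_{d,k}\le C_d\,k\qquad\text{for all }k\ge1.
\]
The lower bound also holds among convex domains.
\end{theorem}

\begin{proof}
Place $\Om$ as in Section \ref{s:sharp}, and let $h=D/(4k+4)$. For $0\le j\le k$, the hyperplane $x=(4j+2)h$ meets $\Om$. The distance to $\Om$ is continuous and unbounded on this hyperplane, so it equals $h$ at some point $z_j$. The open balls $B(z_j,2h)$ are pairwise disjoint. Lemma \ref{l:local} and \eqref{e:minmax} give $\sigma_k(\Om)\le\Lambda_d/h\le8\Lambda_dk/D$.

For the lower bound, cut the cylinder $\Om=(0,k)\times\{|y|<1\}$ into $k$ cylinders of length one. If $u\in H^1(\Om)$ has mean zero on each of them, the Poincar\'e and trace inequalities on the pieces give $c_d\int_{\partial\Om}u^2\le\int_\Om|\nabla u|^2$. We have imposed only $k$ linear conditions, so $\sigma_k(\Om)\ge c_d$, while $D(\Om)\ge k$.
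\end{proof}

We turn to the dependence on $d$. The following lemma shows that, in high dimension, two polar caps of the unit ball carry very little of the trace of a function.

\begin{lemma}\label{l:caps}
Let $B$ be the unit ball of $\R^d$ and $S=\partial B$. If $u\in H^1(B)$ and $\int_Su=0$, then
\[
\int_Su^2\le\int_B|\nabla u|^2,\qquad\int_Sx^2u^2\le\frac{14}d\int_B|\nabla u|^2.
\]
\end{lemma}

\begin{proof}
The first inequality says that $\sigma_1(B)=1$. For the second, normalize $\|\nabla u\|_{L^2(B)}=1$, and set $N_0=\|u\|_{L^2(B)}$, $N_1=\|xu\|_{L^2(B)}$ and $Q=\int_Sx^2u^2$. We apply the divergence theorem to the fields $u^2z$, $xu^2e_1$ and $x^2u^2z$. With the Cauchy--Schwarz inequality, we obtain
\[
dN_0^2\le1+2N_0,\qquad Q\le N_0^2+2N_1,\qquad(d+2)N_1^2\le Q+2N_1.
\]
The first relation gives $N_0\le(1+\sqrt{1+d})/d\le2/\sqrt d$. The other two then give $dN_1^2\le4/d+4N_1$, whence $N_1\le5/d$. Thus $Q\le14/d$.
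\end{proof}

\begin{theorem}\label{t:highdim}
For every $k\ge1$,
\[
\lim_{d\to\infty}\frac{\Sigma_{d,k}}{\sqrt d}=2k.
\]
\end{theorem}

\begin{proof}
\textbf{Upper bound.} Let $d>k$ and $D(\Om)=1$, and put $n=d+1-k$. Following Brock \cite{Brock}, we test with affine functions. Those which are orthogonal in $L^2(\partial\Om)$ to the eigenfunctions of index $0,\dots,k-1$ form a space of dimension at least $n$. This space contains no nonzero constant, so it contains $n$ functions with orthonormal gradients. After a rigid motion they are the first $n$ coordinates $w=(w_1,\dots,w_n)$, and $\Om\subset\R^n\times[0,1]^{k-1}$. Adding the corresponding inequalities, we get
\[
\sigma_k\int_{\partial\Om}|w|^2\le n|\Om|.
\]
Define $R$ by $\omega_nR^n=|\Om|$. Among the subsets of $\R^n\times[0,1]^{k-1}$ of volume $|\Om|$, the set $\{|w|<R\}$ minimizes the integral of $|w|$. The divergence theorem for the field $(|w|w,0)$ therefore gives
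\[
\int_{\partial\Om}|w|^2\ge(n+1)\int_\Om|w|\ge nR\,|\Om|.
\]
Hence $\sigma_kR\le1$, that is, $|\Om|\le\omega_n\sigma_k^{-n}$. We insert this in Theorem \ref{t:volume}:
\begin{equation}\label{e:combined}
\sigma_k^{1+n/m}\le k^2\,\alpha_d\,\omega_m^{1/m}\,(\omega_n/\omega_m)^{1/m}.
\end{equation}
In the integral $J_m$, the factor $(m-1+2s)\sqrt{m-1+s}$ lies between $(m-1)^{3/2}$ and $m^{3/2}$. So $J_m\sim m^{3/2}\,\mathrm B(\frac1{2m},\frac12)\sim2m^{5/2}$, and $\alpha_d\,\omega_m^{1/m}\sim4m$. Since $n-m=2-k$ is fixed, the last factor in \eqref{e:combined} tends to $1$, and the exponent on the left is $2+O(1/d)$. Thus $\Sigma_{d,k}\le(2+o(1))k\sqrt d$.

\smallskip
\textbf{Lower bound.} Fix $a\in(0,1)$, and put $b=\sqrt{1-a^2}$ and $T=\sqrt{mb}$. In what follows, $d$ is large in terms of $a$, and $C_a$ denotes constants depending only on $a$. Define an even function $r$ on $|x|\le a+T-1$ by
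\[
r(x)=\begin{cases}\sqrt{1-x^2}&\text{if }|x|\le a,\\[2pt] t^2/m&\text{if }|x|\ge a,\end{cases}\qquad\text{where }t=T+a-|x|.
\]
It is positive and Lipschitz. We call $U=\{|x|<a+T-1,\ |y|<r(x)\}$ a bead. For $|x|>a$ we have $1\le t\le\sqrt m$, hence $|r'|=2t/m\le2/\sqrt m<a/b$. So $U$ contains the unit ball $B$, and $U\setminus\overline B$ consists of two Lipschitz horns $H_\pm\subset\{\pm x>a\}$. The boundary of $H_+$ is made of the cap $S\cap\{x>a\}$, a lateral surface and a terminal disc.

On $H_+$ consider the vector field
\[
X(x,y)=\Big(\frac{m-2}t,\,-\frac y{r(x)}\Big).
\]
Since $|y|^2/r^2\le1\le m/t^2$, we have
\[
\operatorname{div}X+|X|^2\le\frac{(m-2)-m^2+(m-2)^2+m}{t^2}=\frac{2-2m}{t^2}\le0.
\]
Consequently, for every $u\in H^1(U)$,
\begin{equation}\label{e:hardy}
|\nabla u|^2\ge2u\,X\cdot\nabla u-|X|^2u^2\ge\operatorname{div}(u^2X)\qquad\text{in }H_+.
\end{equation}
On the lateral surface, $\nu$ is a positive multiple of $(2t/m,\,y/|y|)$, so
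\[
X\cdot\nu=\frac{1-4/m}{\sqrt{1+4t^2/m^2}}\ge1-\frac6m.
\]
On the terminal disc, $X\cdot\nu=m-2\ge1$. On the cap, $t\ge T-1$, and therefore $|X|\le C_a\sqrt d$. Integrating \eqref{e:hardy}, we find
\[
\Big(1-\frac6m\Big)\int_{\partial H_+\cap\partial U}u^2\le\int_{H_+}|\nabla u|^2+C_a\sqrt d\int_{S\cap\{x>a\}}u^2.
\]
The same estimate holds for $H_-$. If $\int_Su=0$, Lemma \ref{l:caps} bounds the last term by $C_ad^{-1/2}\int_B|\nabla u|^2$. It also bounds the integral of $u^2$ over $S\cap\partial U$ by $\int_B|\nabla u|^2$. Adding the three contributions, we obtain
\begin{equation}\label{e:bead}
\int_{\partial U}u^2\le\Big(1+\frac{C_a}{\sqrt d}\Big)\int_U|\nabla u|^2\qquad\text{whenever }\int_Su=0.
\end{equation}

Now glue $k$ translates of $U$ along their terminal discs. The result is a body of revolution $\Om$ with a positive Lipschitz radius, hence a domain, and $D(\Om)\ge2k(T-1)$. We apply \eqref{e:bead} on each bead. This imposes $k$ linear conditions, so $\sigma_k(\Om)\ge(1+C_a/\sqrt d)^{-1}$. Therefore
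\[
\liminf_{d\to\infty}\frac{\Sigma_{d,k}}{\sqrt d}\ge2k\sqrt b,
\]
and it remains to let $a\to0$.
\end{proof}

\begin{remark}
The lower bound above is uniform in $k$, whereas the upper bound is proved only for fixed $k$. It remains open whether the best constant $C_d$ in Theorem \ref{t:linear} is also asymptotic to $2\sqrt d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAC} P. Acampora, V. Amato and E. Cristoforoni, \emph{Estimates on the Neumann and Steklov principal eigenvalues of collapsing domains}, arXiv:2307.12889.

\bibitem{ABHN} A. Al Sayed, B. Bogosel, A. Henrot and F. Nacry, \emph{Maximization of the Steklov eigenvalues with a diameter constraint}, SIAM J. Math. Anal. \textbf{53} (2021), 710--729.

\bibitem{BBG} B. Bogosel, D. Bucur and A. Giacomini, \emph{Optimal shapes maximizing the Steklov eigenvalues}, SIAM J. Math. Anal. \textbf{49} (2017), 1645--1680.

\bibitem{BHM} B. Bogosel, A. Henrot and M. Michetti, \emph{Optimization of Neumann eigenvalues under convexity and geometric constraints}, arXiv:2402.04117.

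\bibitem{Brock} F. Brock, \emph{An isoperimetric inequality for eigenvalues of the Stekloff problem}, Z. Angew. Math. Mech. \textbf{81} (2001), 69--71.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. \textbf{37} (2024), 1--161.

\bibitem{Essen} M. Ess\'en, \emph{On estimating eigenvalues of a second order linear differential operator}, in: General Inequalities 5, Birkh\"auser, Basel, 1987.

\bibitem{HM22} A. Henrot and M. Michetti, \emph{A comparison between Neumann and Steklov eigenvalues}, J. Spectr. Theory \textbf{12} (2022); arXiv:2107.10075.

\bibitem{HM24} A. Henrot and M. Michetti, \emph{Optimal bounds for Neumann eigenvalues in terms of the diameter}, Ann. Math. Qu\'ebec \textbf{48} (2024).

\bibitem{Kroger} P. Kr\"oger, \emph{On upper bounds for high order Neumann eigenvalues of convex domains in Euclidean space}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1665--1669.

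\bibitem{Troesch} B. A. Troesch, \emph{An isoperimetric sloshing problem}, Comm. Pure Appl. Math. \textbf{18} (1965), 319--338.

\bibitem{Zettl} A. Zettl, \emph{Sturm--Liouville Theory}, Math. Surveys Monogr. 121, Amer. Math. Soc., Providence, 2005.

\end{thebibliography}
\end{document}
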